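\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate,fullpage,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HS}{\mathcal{S}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\sm}{\smallsetminus}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\scal}{scal}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{claim}{Claim}

\title{The Hilbert Grassmannian as a universal Riemannian foliated space}
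\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $n\ge2$, the Polish space $\MM_*^\infty(n)$ of pointed complete connected Riemannian $n$-manifolds is shown to be homeomorphic to $\ell^2$. Its foliated subspace of locally non-periodic manifolds is homeomorphic to the Grassmannian of $n$-planes in $\ell^2$. That subspace is universal only for covering-determined foliated spaces. We construct another Riemannian foliated structure on the same Grassmannian that needs no such condition: every Polish Riemannian foliated space of dimension $n$ is isometric to a closed saturated subspace of it.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\MM_*^\infty(n)$ be the space of isometry classes $[M,x]$ of pointed complete connected Riemannian $n$-manifolds, with the topology of $C^\infty$ convergence. Thus $[M_i,x_i]\to[M,x]$ when each compact domain $\Omega\ni x$ of $M$ admits pointed embeddings $\phi_i:\Omega\to M_i$, for large $i$, with $\phi_i^*g_i\to g$ in the $C^\infty$ topology. The first main theorem of \'Alvarez L\'opez, Barral Lij\'o and Candel says that this is a Polish space \cite[Theorem~1.2]{ABC}; see also \cite{AbertBiringer}. Our first result identifies it. Write $H=\ell^2$.

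\begin{thm}\label{t: M}
For $n\ge2$, the space $\MM_*^\infty(n)$ is homeomorphic to $H$.
\end{thm}

The bound on $n$ is sharp, since the length identifies $\MM_*^\infty(1)$ with $(0,\infty]$. The closest result known to us is Ishiki's recent theorem that the Gromov--Hausdorff space of compact metric spaces is homeomorphic to $H$ \cite{Ishiki}. His proof interpolates between metric spaces through pseudometrics, an operation that does not preserve the class of $n$-manifolds.

A manifold $M$ is \emph{non-periodic} if its isometry group is trivial, and \emph{locally non-periodic} if that group is discrete and acts freely. These conditions define subspaces $\MM_{*,\rm np}^\infty(n)\subset\MM_{*,\rm lnp}^\infty(n)$ of $\MM_*^\infty(n)$. By the second main theorem of \cite{ABC} (Theorem~1.3 there), $\MM_{*,\rm lnp}^\infty(n)$ is a Polish Riemannian foliated space, whose leaves are traced by moving the base point, and $\MM_{*,\rm np}^\infty(n)$ is saturated in it. We determine these spaces too. Let $\Gr_n(H)$ be the Grassmannian of $n$-planes in $H$, topologized by the norm distance between orthogonal projections. A \emph{Hilbert manifold} is a separable metrizable space locally homeomorphic to $H$.

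\begin{thm}\label{t: lnp}
For $n\ge2$, let $X$ be $\MM_{*,\rm lnp}^\infty(n)$ or $\MM_{*,\rm np}^\infty(n)$.
\begin{enumerate}[\rm(i)]
\item There is a homeomorphism $X\to\Gr_n(H)$ under which the pull-back of the tautological bundle is isomorphic to the bundle tangent to the leaves.
\item The local transversals of $X$ are Hilbert manifolds.
\end{enumerate}
\end{thm}

Theorems~\ref{t: M} and~\ref{t: lnp} remain true for the subspaces defined by open manifolds, and the proofs cover that case.

The universality of $\MM_{*,\rm lnp}^\infty(n)$ is conditional. A sequential Riemannian foliated space with complete leaves is isometric to a saturated subspace of it exactly when it is \emph{covering-determined} \cite[Theorem~1.4]{ABC}. This means that convergence of points is equivalent to $C^\infty$ convergence of suitable pointed coverings of their leaves. It fails for the Reeb foliation of $S^3$, whatever the metric \cite[Example~12.2]{ABC}. Later, \'Alvarez L\'opez and Barral Lij\'o used manifolds equipped with immersions into $H$ to build a space that contains exactly the \emph{covering-continuous} ones among the Polish foliated spaces with complete leaves \cite[Theorem~1.5]{AB}. There, convergence of points is only required to imply convergence of the coverings. The next result removes all conditions of this kind.

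\begin{thm}\label{t: U}
For every $n\ge1$, there is a Riemannian foliated space $\UU(n)$ of dimension $n$, with complete leaves, that has the following properties.
\begin{enumerate}[\rm(i)]
\item\label{i: universal} Every separable metrizable Riemannian foliated space $X$ of dimension $n$ with complete leaves is isometric to a saturated subspace of $\UU(n)$. If $X$ is Polish, this subspace can be chosen closed.
\item\label{i: incomplete} After one fixed conformal change of the metric of $\UU(n)$, property~\eqref{i: universal} holds with no completeness assumption on $X$.
\item\label{i: Gr} $\UU(n)$ satisfies both conclusions of Theorem~\ref{t: lnp}. In particular, it is homeomorphic to $\Gr_n(H)$.
\end{enumerate}
\end{thm}

No compact foliated space can play this role, even for compact $X$ and up to diffeomorphism (Remark~\ref{r: compact}).

Each homeomorphism above rests on showing that a moduli space is an absolute neighborhood retract. We enlarge its tautological foliated space transversally, make the new leaves complete, and use the classifying map as a retraction. For $\UU(n)$, the enlargement replaces every transversal by its hyperspace of compact subsets, on which the holonomy still acts.

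Several ideas are borrowed. The equation in Lemma~\ref{l: thickening} follows Weinstein's averaging of submanifolds \cite{Weinstein}. Charts are obtained from immersions into $H$ as in \cite{AB}. The definition of $\UU(n)$ imitates the Bebutov flow \cite{Kakutani}, and its convergence (Lemma~\ref{l: convergence}) is akin to Hooper's immersive topology on translation surfaces \cite{Hooper}. Rescaling to the tangent space is familiar from spaces of submanifolds \cite{GRW}. The theorems of Antonyan, Curtis and Toru\'nczyk quoted below also appear in \cite{Ishiki}.

\section{Preliminaries}

All spaces are separable and metrizable, and $G=\mathrm{O}(n)$. Any separable infinite-dimensional Hilbert space may be used as a model of $H$. The Hilbert space of self-adjoint Hilbert--Schmidt operators on $H$ is denoted by $\HS$.

\subsection{Infinite-dimensional topology}

AR and ANR stand for absolute retract and absolute neighborhood retract. Being an ANR is a local property, inherited by open subsets and retracts, and the ARs are the contractible ANRs. Let $I^\infty$ be the Hilbert cube. A closed set $\Sigma\subset X$ is a \emph{Z-set} if every map $I^\infty\to X$ is a uniform limit of maps into $X\sm\Sigma$. We use the following results.

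\begin{enumerate}[(T1)]
\item If $G$ acts continuously and orthogonally on a Hilbert space $V$, then $V/G$ is an AR. This is \cite[Theorem~8]{Antonyan} applied to the $G$-AR $V$.
\item If $Z$ is locally path connected, then the space $\KK(Z)$ of its nonempty compact subsets, with the Hausdorff metric, is an ANR \cite[Theorem~1.6]{Curtis}.
\item Every separable infinite-dimensional Fr\'echet space is homeomorphic to $H$ (Anderson--Kadec; see \cite{BP}). Hence every Polish space has a closed embedding into $H$.
\item The product of a Polish ANR and $H$ is a Hilbert manifold \cite{Tor74}.
\item Every homotopy equivalence between Hilbert manifolds is homotopic to a homeomorphism \cite{Henderson,HS}.
\item Removing a countable union of Z-sets from a Hilbert manifold does not change its homeomorphism type \cite{Anderson}.
\item A Polish ANR $X$ is a Hilbert manifold if and only if, for every open cover $\mathcal W$ and every sequence of maps $c_k:I^\infty\to X$, there are maps $c'_k$, $\mathcal W$-close to $c_k$, whose images form a discrete family \cite{Tor81}.
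\end{enumerate}

\begin{lem}\label{l: transversal}
If $B\subset\R^n$ is an open ball and $B\times Z$ is a Hilbert manifold, then so is $Z$.
\end{lem}

\begin{proof}
As a retract of $B\times Z$, the space $Z$ is a Polish ANR. Given $\mathcal W$ and $c_k:I^\infty\to Z$, fix $b\in B$ and apply (T7) to the maps $(b,c_k)$. We get maps $(b_k,c'_k)$ with a discrete family of images, such that all $b_k$ take values in one compact ball and $c'_k$ is $\mathcal W$-close to $c_k$. By the compactness of that ball, the images of the $c'_k$ form a locally finite family.

Taking all $c_k$ equal, we see that compact subsets of $Z$ are Z-sets. In the general case, we can therefore move each $c'_k$ in turn by less than $1/k$, keeping it $\mathcal W$-close to $c_k$, so that its image misses the previous ones. The new images are disjoint and locally finite, hence discrete, and (T7) applies.
\end{proof}

\subsection{Foliated spaces}

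We follow the terminology of \cite[Section~2.1]{ABC}, with two changes. As in \cite{AB}, the transversal $Z$ of a chart $U\to B\times Z$ need not be locally compact. Moreover, in auxiliary constructions, $B$ may be a ball in $H$. All foliated structures are $C^\infty$, which means that leafwise derivatives of all orders exist and are jointly continuous (in norm). The inverse and implicit function theorems, and the basic theorems on ordinary differential equations, hold in this class, the transverse variable being a continuous parameter. The usual construction with bump functions $\chi(|b-b_0|^2)\psi(z)$ gives $C^\infty$ partitions of unity. An \emph{immersion} $u:X\to H$ is a $C^\infty$ map that restricts to an immersion on each leaf.

\begin{lem}\label{l: Tietze}
Let $X$ be a closed saturated subspace of a foliated space $Y$. Every $C^\infty$ map from $X$ to a Hilbert space has a $C^\infty$ extension to $Y$. In finite dimension, the same is true of Riemannian metrics.
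\end{lem}

\begin{proof}
By partitions of unity, we may assume that $Y=B\times Z$ and $X=B\times Z_0$, with $Z_0\ne\emptyset$ closed. Take a Dugundji system \cite{BP}: a locally finite partition of unity $\{\theta_i\}$ on $Z\sm Z_0$, and points $z_i\in Z_0$ with $d(z,z_i)\le2d(z,Z_0)$ whenever $\theta_i(z)\ne0$. Extend a map $F$ by $F(b,z)=\sum_i\theta_i(z)F(b,z_i)$. The leafwise derivatives are given by the same formula, so they are continuous. Convex combinations preserve positive definiteness.
\end{proof}

\begin{lem}\label{l: complete}
Let $(Y,g)$ be a Riemannian foliated space of dimension $n$.
\begin{enumerate}[\rm(i)]
\item The union of its complete leaves is a $G_\delta$ set.
\item Let $X\subset Y$ be closed and saturated, possibly empty, with complete leaves. There is a $C^\infty$ function $\lambda\ge1$, equal to $1$ on $X$, such that all leaves of $(Y,\lambda^2g)$ are complete.
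\end{enumerate}
\end{lem}

\begin{proof}
Let $\delta(y)\in(0,\infty]$ be the supremum of the radii of the closed balls about $0$ on which $\exp_y$ is defined. The domain of the geodesic flow is open, so $\delta$ is lower semicontinuous. By the Hopf--Rinow theorem, the union of the complete leaves is $\{\delta=\infty\}$. This gives (i).

The function $1/\delta$ is locally bounded, and it is less than $1$ near $X$. A partition of unity gives a $C^\infty$ function $\lambda\ge\max\{1,1/\delta\}$ with $\lambda=1$ on $X$. Let $\gamma:[0,l)\to L$ be a curve of unit $g$-speed that leaves every compact subset of a leaf $L$. If $l=\infty$, its $\lambda^2g$-length is infinite. If $l<\infty$, then $\delta(\gamma(t))\le l-t$, since metric balls about $y$ of radius less than $\delta(y)$ are relatively compact in the leaf. So its $\lambda^2g$-length is at least $\int_0^l(l-t)^{-1}dt=\infty$.
\end{proof}

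The following version of Whitney's embedding is standard; compare \cite{AB}.

\begin{lem}\label{l: Whitney}
Every foliated space $X$ of dimension $n$ has an immersion $u:X\to H$ that is a topological embedding, with closed image if $X$ is Polish.
\end{lem}

\begin{proof}
Take a countable atlas $(b_i,z_i):U_i\to\R^n\times Z_i$ with $Z_i\subset H$, where $Z_i$ is closed if $X$ is Polish. Take a locally finite family of $C^\infty$ functions $\theta_i$, supported in $U_i$, with $\sum_i\theta_i^2=1$. Then
\[
u=(\theta_i,\theta_ib_i,\theta_iz_i)_i:X\to\bigoplus_i(\R\oplus\R^n\oplus H)\cong H
\]
is an injective immersion. If $u(x_k)$ converges, then $\theta_i(x_k)$ has a nonzero limit for some $i$, and so $(b_i,z_i)(x_k)$ converges in $\R^n\times H$. The limit lies in $\R^n\times Z_i$ if $Z_i$ is closed or if $\lim_ku(x_k)\in u(X)$. In either case $x_k$ converges.
\end{proof}

\subsection{Framed manifolds}

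Write $\MM=\MM_*^\infty(n)$. Let $\QQ$ be the space of classes $[M,f]$, where $f:\R^n\to T_xM$ is an orthonormal frame, and let $\exp_f=\exp_x\circ f$. Convergence in $\QQ$ is defined as in $\MM$, with embeddings that preserve the frames. By \cite[Section~9]{ABC}, $\QQ$ is Polish, the action $a[M,f]=[M,fa^{-1}]$ of $G$ is continuous, and $\MM=\QQ/G$. The subscripts np, lnp and o indicate the subspaces defined by non-periodic, locally non-periodic and open manifolds. The subspaces $\QQ_{\rm o}$ and $\MM_{\rm o}$ are closed.

If $[M_i,f_i]\to[M,f]$, a diagonal argument gives $C^\infty$ embeddings $\phi_i$ of an exhausting sequence of domains of $M$ into $M_i$, with $\phi_{i*}f=f_i$ and $\phi_i^*g_i\to g$ smoothly on compact sets. We call them \emph{comparison maps}. Through them, exponential maps and parallel transports converge smoothly, and distances converge uniformly, on compact sets. Each ball $B(x_i,R)$ eventually lies in the image of a fixed compact set.

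Let $\rho=\min\{1,\inj\}$, as a function on $M$. Then $\rho_i\phi_i\to\rho$ uniformly on compact sets. Indeed, the lower estimate holds because the embeddings of a compact ball form a $C^1$ open set, and the upper one because limits of minimizing geodesics are minimizing.

\section{Tubes and thickenings}

A foliated space $W$, with plaques modeled on $H$ and equipped with a map $\be:W\to H$, is called \emph{\'etale} if it has an atlas of charts of the form $(\be,p):U\to B\times Z$.

Let $X$ be a foliated space of dimension $n$ with an immersion $u:X\to H$. The orthogonal projections $P(x)$ onto $du(T_xX)$ define a $C^\infty$ map $P:X\to\HS$. The normal bundle $\{(x,\nu)\in X\times H\mid P(x)\nu=0\}$ is foliated by the normal bundles of the leaves. On it, put
\[
\pi(x,\nu)=x\;,\qquad\be(x,\nu)=u(x)+\nu\;.
\]
The leafwise differential of $\be$ is invertible along the zero section $X$. So some open neighborhood $W$ of $X$ is \'etale, with the transverse coordinates of $X$ composed with $\pi$. Such a $W$ is called a \emph{tube} of $X$.

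A \emph{family} over a space $Z$ is a subspace $Y\subset Z\times H$ with a foliated structure of dimension $n$ such that:
\begin{itemize}
\item $Y$ has an atlas whose transverse coordinates are restrictions of the projection to $Z$, with open images;
\item the projection $u:Y\to H$ is an immersion.
\end{itemize}
The fibers $Y_z$ are submanifolds of $H$, possibly empty or disconnected. We speak of the \emph{equivariant case} when $G$ acts continuously on $Z$, and continuously and orthogonally on $H$, and all foliated spaces involved are invariant families or invariant open subsets of such products. Averaging over $G$ then preserves the class $C^\infty$, because $G$ is compact and acts on $H$ by linear isometries. So Lemmas~\ref{l: Tietze} and~\ref{l: complete} produce equivariant objects from equivariant data.

\begin{lem}\label{l: tube}
Every family $Y$ over $Z$ has a tube that $F=(\operatorname{pr}_Z\pi,\be)$ maps diffeomorphically onto an open subset of $Z\times H$. In the equivariant case, it can be chosen invariant.
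\end{lem}

\begin{proof}
On any tube, $F$ is a local diffeomorphism that restricts to the identity on $Y$. Fix compatible distances. For $y\in Y$, choose $\epsilon_y>0$ so that $F$ is injective on $B(y,2\epsilon_y)$. Then choose $\delta_y\in(0,\epsilon_y]$ so that $d(y,y')<\epsilon_y$ whenever $y'\in Y$ and $d(Fy,Fy')<2\delta_y$. Let $W_y=B(y,\delta_y)\cap F^{-1}B(Fy,\delta_y)$. If a point of $W_y$ and a point of $W_{y'}$ have the same image, and $\delta_{y'}\le\delta_y$, then both lie in $B(y,2\epsilon_y)$, so they coincide. Thus $F$ is injective on $\bigcup_yW_y$. The intersection of the $G$-translates of this set is open because $G$ is compact.
\end{proof}

Such a tube is identified with its image from now on.

\begin{lem}\label{l: classifying}
Let $Y$ be a family over $Z$, with a metric whose leaves are complete. Let $f(z)$ be an orthonormal frame of a component $L_z$ of $Y_z$, depending continuously on $z\in Z$. Then the map $Z\to\QQ$, $z\mapsto[L_z,f(z)]$, is continuous.
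\end{lem}

\begin{proof}
Let $z_i\to z$, and let $\Omega\subset L_z\subset H$ be a compact domain with the base point in its interior. For large $i$, the map $\phi_i=\pi(z_i,\cdot):\Omega\to Y_{z_i}$ is defined. Since $\pi$ is $C^\infty$, the maps $u\phi_i$ converge smoothly to the inclusion $\Omega\to H$, and $\phi_i^*g\to g$. Hence $\phi_i$ is eventually an embedding, and $\phi_{i*}^{-1}f(z_i)\to f(z)$. Composing with diffeomorphisms of $\Omega$ that tend to the identity, we achieve $\phi_{i*}f(z)=f(z_i)$.
\end{proof}

\begin{lem}\label{l: thickening}
Suppose that a tube $(W,\be)$ of $X$ is a closed saturated subspace of an \'etale foliated space $(\widehat W,\be)$. Then there is a foliated space $Y\subset\widehat W$ of dimension $n$ such that:
\begin{enumerate}[\rm(i)]
\item $X=Y\cap W$, and it is a closed saturated subspace of $Y$;
\item $\be|_Y$ is an immersion, which extends $u$;
\item $Y$ has an atlas whose transverse coordinates are restrictions of those of $\widehat W$, with open images.
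\end{enumerate}
In the equivariant case, $Y$ can be chosen invariant.
\end{lem}

\begin{proof}
Extend $\nu:W\to H$ and $P\pi:W\to\HS$ to $C^\infty$ maps $\hat\nu$ and $T$ on $\widehat W$, equivariantly if required. Consider the open set where $T$ is at operator distance less than $1/2$ from some orthogonal projection of rank $n$. It contains $W$. On it, the spectral projection $\widehat P$ of $T$ for $(1/2,\infty)$ has rank $n$, is $C^\infty$ by the Riesz formula, and equals $P\pi$ on $W$. Put
\[
s=(1-\widehat P)\,\hat\nu\;.
\]
Let $Y$ be the set of zeros $y$ of $s$ where the leafwise differential $ds_y:H\to\ker\widehat P(y)$ is surjective and has a kernel of dimension $n$. This set is open in $s^{-1}(0)$. Since $s=\nu$ on $W$, we have $Y\cap W=X$.

For $y'$ near $y\in Y$, the operator $1-\widehat P(y)$ maps $\ker\widehat P(y')$ isomorphically onto $\ker\widehat P(y)$. So, near $y$, the set $Y$ is the zero set of $(1-\widehat P(y))s$, which is a leafwise submersion to a fixed Hilbert space. By the implicit function theorem in an \'etale chart, $Y$ is locally the graph of a $C^\infty$ map over the product of an $n$-ball and an open subset of the transversal. This gives the foliated structure, (ii) and (iii). Plaques of $Y$ lie in plaques of $\widehat W$, and (i) follows.
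\end{proof}

\section{$\MM_*^\infty(n)$ is an absolute retract}

Let $n\ge2$ until the end of Section~\ref{s: lnp}. In this section, $H$ is the $L^2$ space of the standard Gaussian measure on $\R^n$, with the action $(ah)(v)=h(a^{-1}v)$ of $G$. Fix a smooth function $\theta$ on $\R$ with $\theta(0)=1$, $\theta'<0$ on $[0,1/4)$ and $\theta=0$ on $[1/4,\infty)$. For $q=[M,f]\in\QQ$, define
\[
K(y,y')=\theta\big(d(y,y')^2/\rho(y')^2\big)\;,\qquad
j_q:M\to H\;,\quad j_q(y)(v)=K(y,\exp_fv)\;.
\]

\begin{prop}\label{p: E}
The set $\EE=\{(q,j_q(y))\mid q=[M,f]\in\QQ,\ y\in M\}$ is an invariant family over $\QQ$. It has an invariant Riemannian metric for which every $j_q:M\to\EE_q$ is an isometry.
\end{prop}

\begin{proof}
The kernel $K$ is smooth in $y$, with jointly continuous derivatives, and it vanishes if $d(y,y')\ge1/2$. So these derivatives are bounded uniformly in $y'$ when $y$ stays in a compact set, and $j_q$ is smooth. The function $j_q(y)$ is continuous, and it equals $1$ exactly on the nonempty set $\exp_f^{-1}(y)$. Hence $j_q$ is injective. For $0\ne\xi\in T_yM$, the continuous function $dj_q(\xi)$ is nonzero at $v$ if $\exp_fv=\exp_y(t\xi)$ with $t>0$ small. Hence $j_q$ is an immersion. Clearly $j_{aq}=aj_q$.

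Let $q_i\to q$, with comparison maps $\phi_i$. Then $K_i(\phi_i\,\cdot\,,\phi_iy')\to K(\cdot,y')$ smoothly on compact sets, uniformly for $y'$ in compact sets. By dominated convergence,
\begin{equation}\label{e: j}
j_{q_i}\phi_i\to j_q\quad\text{smoothly on compact sets.}
\end{equation}
Moreover, for $y_i\in M_i$ and $y\in M$,
\begin{equation}\label{e: top}
j_{q_i}(y_i)\to j_q(y)\iff\phi_i^{-1}(y_i)\to y\;.
\end{equation}
The implication ``$\Leftarrow$'' follows from \eqref{e: j}. For the converse, observe that $j_{q_i}(y_i)$ is bounded by $1$ and vanishes for $|v|<d(x_i,y_i)-1$. Since $j_q(y)\ne0$, the distances $d(x_i,y_i)$ are bounded. By \eqref{e: j} and the injectivity of $j_q$, the only accumulation point of $\phi_i^{-1}(y_i)$ is $y$.

Fix $v\in\R^n$ and $r>0$. Let $Z\subset\QQ$ be the open set where $\rho(\exp_fv)>r$, and let $f'$ be the parallel transport of $f$ along $\exp_f(tv)$, $0\le t\le1$. By \eqref{e: top}, the map $(b,q)\mapsto(q,j_q(\exp_{f'}b))$ is a homeomorphism of $B(0,r)\times Z$ onto the open subset of $\EE|_Z$ defined by $d(y,\exp_fv)<r$. These charts cover $\EE$. Along any convergent sequence in $\QQ$, the changes of coordinates, the metric coefficients and the local expressions of $j_q$ converge smoothly. So they are $C^\infty$ in the foliated sense.
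\end{proof}

\begin{prop}\label{p: AR}
The spaces $\QQ$, $\MM$, $\QQ_{\rm o}$ and $\MM_{\rm o}$ are ARs.
\end{prop}

\begin{proof}
Take a closed embedding $c:\QQ\to\ell^2$, and let $V=L^2(G,\ell^2)$ with the left regular action. The map $\QQ\to V$, $q\mapsto(a\mapsto c(a^{-1}q))$, is continuous, injective and equivariant. It is a closed embedding because an $L^2$ convergent sequence has a subsequence that converges at some $a$. Regard $\QQ$ as a subset of $V$.

Let $W\subset\QQ\times H$ be an invariant tube of $\EE$ (Lemma~\ref{l: tube}). It is closed and saturated in the open subset $\widehat W=W\cup((V\sm\QQ)\times H)$ of $V\times H$. Lemma~\ref{l: thickening} gives an invariant family $Y$ over $V$ whose restriction to $\QQ$ is $\EE$. By Lemmas~\ref{l: Tietze} and~\ref{l: complete}, the metric of $\EE$ extends to an invariant metric on $Y$ with complete leaves.

The map $q\mapsto(j_q(x),dj_q\circ f)\in H\oplus\operatorname{Hom}(\R^n,H)$ is continuous, and equivariant for the action $a(h,\ell)=(ah,a\ell a^{-1})$. Extend it to an equivariant continuous map $(h,\ell)$ on $V$. Let $\pi$ be the projection of an invariant tube of $Y$. For $z$ in some invariant open neighborhood $U$ of $\QQ$, the point $y=\pi(z,h(z))$ is defined, and $\ell'=P(y)\ell(z):\R^n\to T_yY_z$ is invertible. Then $f(z)=\ell'(\ell'^*\ell')^{-1/2}$ is an orthonormal frame, the adjoint being taken with respect to the metric of $Y$. By Lemma~\ref{l: classifying}, $z\mapsto[L_z,f(z)]$ is an equivariant retraction $U\to\QQ$. It induces a retraction $U/G\to\MM$. So $\QQ$ is an ANR, and so is $\MM$ by (T1).

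Send $(t,[M,g,f])$ to $[M,t^{-2}g,tf]$ for $0<t\le1$, and to the class of $\R^n$ for $t=0$. This is continuous at $t=0$, because the rescaled metric has coefficients $g_{ab}(tv)$ in normal coordinates. It contracts $\QQ$ equivariantly. Hence $\QQ$ and $\MM$ are ARs.

Finally, let $C\subset\EE$ consist of the points $(q,j_q(y))$ such that $d(x,\cdot)$ attains a maximum on $M$ at $y$. This set is invariant, and closed by \eqref{e: top}. It misses the base points and meets exactly the compact fibers. Apply Lemma~\ref{l: complete} to the family $\EE\sm C$ and its subspace $\EE|_{\QQ_{\rm o}}$. Lemma~\ref{l: classifying} then gives an equivariant retraction $\QQ\to\QQ_{\rm o}$. So $\QQ_{\rm o}$ and $\MM_{\rm o}$ are ARs.
\end{proof}

\section{A Hilbert space factor}

Theorem~\ref{t: M} is contained in the following result.

\begin{prop}\label{p: Hilbert}
The spaces $\QQ$, $\MM$, $\QQ_{\rm o}$ and $\MM_{\rm o}$ are homeomorphic to $H$.
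\end{prop}

\begin{proof}
Let $X$ be one of them, and let $E$ be the Fr\'echet space of smooth $1$-periodic functions on $\R$. Fix a smooth function $\chi$, supported in $(1,3)$, with $\sum_{k\in\Z}\chi(s+k)^2=1$. Given $(M,g,x)$ and $\eta\in E$, put $r=d(x,\cdot)$ and
\[
g_\eta=dr^2+e^{2(\chi\eta)(4r/\rho(x))}\,(g-dr^2)\quad\text{on }\{0<r<\rho(x)\}\;,
\]
and $g_\eta=g$ elsewhere. This is a complete smooth metric. The function $r$ is $1$-Lipschitz for $g_\eta$, and the minimizing $g$-geodesics from $x$ keep their speed. Therefore $g$ and $g_\eta$ have the same distance to $x$ and the same minimizing geodesics from $x$. In particular, they have the same $\rho(x)$. It follows that $(g_\eta)_{\eta'}=g_{\eta+\eta'}$. Thus the additive group $E$ acts on $X$. The action is continuous because $\rho(x)$ and the normal coordinates converge under comparison maps.

For $0<s<4$, let $\alpha(s)$ be the $(n-1)$-volume of the sphere $\{r=s\rho(x)/4\}$. Define a continuous map $\tau:X\to E$ by
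\[
\tau(q)(s)=\frac1{n-1}\sum_{k\in\Z}(\chi\log\alpha)(s+k)\;.
\]
Replacing $g$ by $g_\eta$ adds $(n-1)\chi\eta$ to $\log\alpha$, and so $\tau(\eta\cdot q)=\tau(q)+\eta$. Hence $(q,\eta)\mapsto\eta\cdot q$ is a homeomorphism $\tau^{-1}(0)\times E\to X$. The first factor is a retract of $X$, so it is a Polish AR by Proposition~\ref{p: AR}. By (T3) and (T4), $X$ is a Hilbert manifold. It is contractible, and (T5) applies.
\end{proof}

\section{The topology of $\MM_{*,\rm lnp}^\infty(n)$}\label{s: lnp}

For $k\ge1$, let $\Sigma_k\subset\QQ$ be the set of classes $[M,f]$ such that some isometry $h$ of $M$ satisfies
\begin{equation}\label{e: Sigma}
d(x,h(x))\le k\;,\qquad\max_{d(x,y)\le1}d(y,h(y))\ge1/k\;.
\end{equation}
These sets are invariant, and closed by the Arzel\`a--Ascoli theorem. Their union is $\QQ\sm\QQ_{\rm np}$.

\begin{lem}\label{l: Z}
For every compact $C\subset\QQ$, the inclusion $C\to\QQ$ is a uniform limit of continuous maps into $\QQ\sm\Sigma_k$ that only change the metrics. In particular, $\Sigma_k$ is a Z-set.
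\end{lem}

\begin{proof}
Choose a smooth function $\beta$ on $\R^n$, supported in the open unit ball, with $\beta(0)=0$, and preserved by no nontrivial Euclidean isometry. For instance, take $n+1$ disjoint radial bumps of different heights, with affinely independent centers. For $l\ge1$ and $0<\epsilon<\min_C\rho(x)$, define a continuous map $F_{l,\epsilon}:C\to\QQ$ by replacing $g$ with $g'=e^{2\psi}g$, where
\[
\psi(\exp_fv)=\epsilon^{2l+3/2}\beta(v/\epsilon)\quad\text{for }|v|<\epsilon\;,
\]
and $\psi=0$ elsewhere. In normal coordinates, the $C^{2l+1}$ norm of $\psi$ is $O(\epsilon^{1/2})$ for fixed $l$.

\begin{claim}\label{cl: Z}
For each $l$, we have $F_{l,\epsilon}(C)\cap\Sigma_k=\emptyset$ if $\epsilon$ is small enough.
\end{claim}

Otherwise there are $\epsilon_i\to0$, a convergent sequence $[M_i,f_i]\to[M,f]$ in $C$, and isometries $h_i$ of $(M_i,g'_i)$ satisfying \eqref{e: Sigma}. Each $h_i$ preserves the function $I_i=\Delta_{g'_i}^l\scal_{g'_i}$. Recall that
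\[
\scal_{g'}=e^{-2\psi}\big(\scal_g-2(n-1)\Delta_g\psi-(n-1)(n-2)|d\psi|^2\big)\;.
\]
So the only unbounded terms of $I_i$ near $x_i$ are those with $2l+2$ derivatives of $\psi$, and
\begin{equation}\label{e: blow-up}
\epsilon_i^{1/2}I_i(\exp_{f_i}(\epsilon_iv))\to\kappa(v):=-2(n-1)\Delta^{l+1}\beta(v)
\end{equation}
uniformly on bounded subsets of $\R^n$. The Euclidean Laplacian commutes with isometries and is injective on compactly supported functions. Hence $\kappa$ has no nontrivial Euclidean symmetry either.

Outside $B(x_i,\epsilon_i)$ we have $g'_i=g_i$, so the functions $I_i$ are uniformly bounded on $B(x_i,k+1)\sm B(x_i,\epsilon_i)$. If $\kappa(v_0)\ne0$, then $h_i$ must eventually map $\exp_{f_i}(\epsilon_iv_0)$ into $B(x_i,\epsilon_i)$. Thus $d(x_i,h_i(x_i))=O(\epsilon_i)$. Work in the coordinates $\exp_{f_i}$. After passing to a subsequence, $h_i(0)/\epsilon_i\to c\in\R^n$ and $dh_i(0)\to a\in G$. Isometries commute with exponential maps, and the Christoffel symbols of $g'_i$ are uniformly bounded near $0$. So $h_i(\epsilon_iv)/\epsilon_i\to av+c$. By \eqref{e: blow-up}, this isometry preserves $\kappa$, whence $a=1$ and $c=0$.

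Under comparison maps, we now have $h_{i*}f_i\to f$, and $g'_i\to g$ in $C^3$ on compact sets. Using the exponential maps again, $h_i$ converges to the identity uniformly on compact sets. This contradicts \eqref{e: Sigma} and proves Claim~\ref{cl: Z}.

Choose $\epsilon_l<1/l$ as in Claim~\ref{cl: Z}, and so small that the $C^{2l+1}$ norm of $\psi$ is less than $1/l$. Then $F_{l,\epsilon_l}(q_l)\to q$ whenever $q_l\to q$ in $C$. Hence $F_{l,\epsilon_l}$ converges uniformly to the inclusion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t: lnp}]
Let $\QQ'\subset\QQ$ be the set of points with trivial isotropy group, and let $\MM'=\QQ'/G$. By the slice theorem \cite{Palais}, these sets are open and $\QQ'\to\MM'$ is a principal $G$-bundle. So $\MM'$ is a Hilbert manifold, and every map $I^\infty\to\MM'$ lifts to $\QQ'$. By Lemma~\ref{l: Z}, each $(\Sigma_k/G)\cap\MM'$ is a Z-set in $\MM'$.

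We have $\MM_{\rm np}\subset X\subset\MM'$, and $X$ is a $G_\delta$ set. The latter is clear for $\MM_{\rm np}$, and it is \cite[Theorem~1.3(i)]{ABC} for $\MM_{\rm lnp}$. Closed subsets of Z-sets are Z-sets, so $\MM'\sm X$ is a countable union of Z-sets. By (T6), $X$ is a Hilbert manifold. Now (ii) follows from Lemma~\ref{l: transversal}.

In the same way, the preimage $\widetilde X\subset\QQ$ of $X$ is homeomorphic to $\QQ$, and hence contractible. By \cite[Sections~9 and~11]{ABC}, $\widetilde X\to X$ is the bundle of orthonormal frames tangent to the leaves. The frame bundle of the tautological bundle over the Hilbert manifold $\Gr_n(H)$ also has a contractible total space. So both are universal $G$-bundles \cite{Dold}, and a classifying map $X\to\Gr_n(H)$ is a homotopy equivalence. By (T5), it is homotopic to a homeomorphism. This proves (i).

The maps of Lemma~\ref{l: Z} preserve $\QQ_{\rm o}$, so the same proof works for open manifolds.
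\end{proof}

\section{The foliated space $\UU(n)$}\label{s: U}

From now on $n\ge1$. A \emph{triple} $(M,u,x)$ consists of a complete connected Riemannian $n$-manifold, an immersion $u:M\to H$ and a point $x\in M$. Let $u_j$ ($j\in\N$) be the components of $u$ in an orthonormal basis $(\mathbf h_j)$ of $H$. Define $A=du\,du^*:M\to\HS$, so that $A_{jk}=\langle\nabla u_j,\nabla u_k\rangle$. The vector fields $\xi_j=\nabla u_j/(1+A_{jj})$ are bounded, hence complete.

For a word $w=(j_1,\dots,j_k)$ of length $|w|=k\ge0$ and $t\in\R^k$, let $x\cdot_wt$ be the point reached from $x$ by following $\xi_{j_1},\dots,\xi_{j_k}$, in this order, for the times $t_1,\dots,t_k$.

\begin{defn}
The \emph{development} of $(M,u,x)$ is
\[
\iota_{M,u}(x)=\big(t\mapsto(u,A)(x\cdot_wt)\big)_w\in\mathbb D:=\prod_wC^\infty(\R^{|w|},H\oplus\HS)\;.
\]
The developments of all triples form a subspace $\UU=\UU(n)$ of the separable Fr\'echet space $\mathbb D$.
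\end{defn}

Passing to a Riemannian covering of $M$ does not change the development.

For $\sigma\in\mathbb D$, define $(u,A)(\sigma)=\sigma_\emptyset$ and $(\sigma\cdot_wt)_{w'}(t')=\sigma_{ww'}(t,t')$. These operations are continuous, and $\iota_{M,u}$ intertwines them with those of $M$. By continuity, the following identities hold on the closure $\overline\UU$:
\begin{equation}\label{e: flows}
\sigma\cdot_w0=\sigma\;,\qquad(\sigma\cdot_js)\cdot_jt=\sigma\cdot_j(s+t)\;,\qquad
\frac d{dt}u(\sigma\cdot_jt)=\frac{A\mathbf h_j}{1+A_{jj}}(\sigma\cdot_jt)\;.
\end{equation}

\begin{prop}\label{p: U}
$\UU$ is a Polish Riemannian foliated space of dimension $n$ with complete leaves, and $u:\UU\to H$ is an immersion. Every $\iota_{M,u}$ is a Riemannian covering of a leaf. For each leaf $L$, the map $\iota_{L,u}$ is the inclusion.
\end{prop}

\begin{proof}
For a word $J$ of length $n$, let $u_J$ and $A_J$ denote the corresponding $n$ components of $u$ and the corresponding $n\times n$ submatrix of $A$. Let $\OO\subset\overline\UU$ be the open set where some $A_J$ is positive definite. It is Polish and contains $\UU$. We first foliate $\OO$.

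Suppose that $A_J(\sigma_0)$ is positive definite, and let $b_0=u_J(\sigma_0)$. By \eqref{e: flows}, the map $t\mapsto u_J(\sigma_0\cdot_Jt)$ has an invertible differential at $0$. Apply the inverse function theorem with parameter $\sigma$. We get a ball $B$ about $b_0$, an open neighborhood $N$ of $\sigma_0$ in $\OO$ on which $A_J>0$ and $u_J\in B$, and a $C^\infty$ map $t:B\times N\to\R^n$ such that
\[
u_J(\Theta(b,\sigma))=b\;,\qquad t(u_J(\sigma),\sigma)=0\;,\qquad\text{where }\Theta(b,\sigma)=\sigma\cdot_Jt(b,\sigma)\;.
\]

\begin{claim}\label{cl: plaque}
Let $\sigma\in N$, and let $c:[0,1]\to\R^{|w|}$ be a path with $c(0)=0$ and $u_J(\sigma\cdot_wc(s))\in B$ for all $s$. Then $\sigma'=\sigma\cdot_wc(1)$ satisfies $\sigma'=\Theta(u_J(\sigma'),\sigma)$.
\end{claim}

For fixed $c$, the hypothesis is open in $\sigma$ and the conclusion passes to limits. So we can assume that $\sigma=\iota_{M,u}(x)$. Then $b\mapsto x\cdot_Jt(b,\sigma)$ is a smooth section over $B$ of $u_J:M\to\R^n$ that passes through $x$. Its image is open because $\dim M=n$, and it is closed in $u_J^{-1}(B)$ because it is the image of a section. Hence it contains the path $x\cdot_wc(s)$, which proves Claim~\ref{cl: plaque}.

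With $w=JJ$, the claim shows that $\Theta(\cdot,\sigma')=\Theta(\cdot,\sigma)$ whenever $\sigma'=\Theta(b,\sigma)\in N$. Let $Z=N\cap u_J^{-1}(b_0)$. It follows that $\Theta$ and $\sigma\mapsto(u_J(\sigma),\Theta(b_0,\sigma))$ are mutually inverse homeomorphisms between the open sets
\[
\{(b,z)\in B\times Z\mid\Theta(b,z)\in N\}\quad\text{and}\quad\{\sigma\in N\mid\Theta(b_0,\sigma)\in N\}\;.
\]
Restricting to a product neighborhood of $(b_0,\sigma_0)$, we get a chart about $\sigma_0$ with leafwise coordinate $u_J$. In this chart, $(u,A)$ has the $C^\infty$ expression $z_J(t(b,z))$. Given a second chart, built with a word $J'$, Claim~\ref{cl: plaque} with $w=J'$ shows that the change of coordinates locally preserves plaques. It is $C^\infty$ because $u$ is $C^\infty$ in both charts. Thus $\OO$ is a foliated space and $u$ is an immersion.

In each chart, take the metric with matrix $A_J^{-1}$. The identity $A=(\partial_bu)A_J(\partial_bu)^{\mathsf T}$ holds at the points of $\UU$, and so everywhere by density. Since $\partial_bu$ is injective, these metrics agree on overlaps, and $A=du\,du^*$ on $\OO$.

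By the proof of Claim~\ref{cl: plaque}, each $\iota_{M,u}$ is a local isometry into a leaf of $\OO$. Since $M$ is complete, it is a covering of that leaf, which is complete. Conversely, let $L$ be a complete leaf of $\OO$, and let $\sigma\in L$. By Claim~\ref{cl: plaque} and \eqref{e: flows}, $\sigma\cdot_jt$ is the integral curve of the field $\xi_j$ of $(L,u)$ for small $t$. The set of times at which these two curves agree is then open and closed, so they agree for all $t$. Hence $\iota_{L,u}(\sigma)=\sigma$. Therefore $\UU$ is the union of the complete leaves of $\OO$, which is Polish by Lemma~\ref{l: complete}(i).
\end{proof}

\begin{prop}\label{p: universal}
Let $X$ be a Riemannian foliated space of dimension $n$ with complete leaves, and let $u:X\to H$ be an immersion. The developments of its leaves define a $C^\infty$ foliated map $\iota_{X,u}:X\to\UU$ such that $u\,\iota_{X,u}=u$. Its restriction to each leaf is a Riemannian covering of a leaf.
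\end{prop}

\begin{proof}
The vector fields $\xi_j$ are $C^\infty$ and complete on $X$, so their flows are $C^\infty$ foliated maps $\R\times X\to X$. Hence all $t$-derivatives of $(u,A)(x\cdot_wt)$ are jointly continuous, which means that $\iota_{X,u}$ is continuous. On leaves, Proposition~\ref{p: U} applies. Both spaces have charts with leafwise coordinate $u_J$, and in those charts the map has the form $(b,z)\mapsto(b,\gamma(z))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t: U}\eqref{i: universal},\eqref{i: incomplete}]
Take $u$ as in Lemma~\ref{l: Whitney}. Since $u\,\iota_{X,u}=u$, the map $\iota_{X,u}$ is a topological embedding, and it is closed if $u$ is. Its image is saturated. By its local expression above, it is an isometry onto that image. This proves \eqref{i: universal}.

For \eqref{i: incomplete}, multiply the metric of $\UU$ by $e^{2u_0}$. Given any $(X,g)$, choose $\lambda$ so that $\lambda^2g$ has complete leaves (Lemma~\ref{l: complete}). Then apply the preceding argument to $(X,\lambda^2g)$ and the embedding $(-\log\lambda,u):X\to\R\oplus H\cong H$, whose zeroth component is $-\log\lambda$.
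\end{proof}

\section{The topology of $\UU(n)$}

Convergence in $\UU$ is expressed by maps that need not be injective. This is the essential difference from the spaces of \cite{ABC,AB}.

\begin{lem}\label{l: convergence}
\begin{enumerate}[\rm(i)]
\item Let $(M_i,u_i,x_i)$ and $(M,u,x)$ be triples. Suppose that every compact domain $\Omega\ni x$ admits pointed $C^\infty$ maps $\phi_i:\Omega\to M_i$, for large $i$, with $\phi_i^*g_i\to g$ and $u_i\phi_i\to u$ smoothly. Then $\iota_{M_i,u_i}(x_i)\to\iota_{M,u}(x)$.
\item Conversely, let $\sigma_i\to\sigma$ in $\UU$. Let $(M_i,x_i)$ be the leaf through $\sigma_i$, pointed at $\sigma_i$, and let $\iota:(M,x)\to(L,\sigma)$ be the universal covering of the leaf through $\sigma$. Then such maps $\phi_i$ exist, and they converge uniformly to $\iota$ as maps into $\UU$.
\end{enumerate}
\end{lem}

\begin{proof}
In (i), the maps $\phi_i$ are eventually immersions. The pull-backs of $A$ and $\xi_j$ converge smoothly, and hence so do the flows.

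To prove (ii), take a tube $W$ of $\UU$ and one of its \'etale charts $(\be,p)$ about $\sigma$. Let $Z$ be its transversal and $z_0=p(\sigma)$. Consider the germs, at points of $M\times\{z_0\}$, of continuous maps $\Psi$ from $M\times Z$ to $W$ that locally send slices $M\times\{z\}$ into plaques and satisfy
\[
\Psi(y,z_0)=\iota(y)\;,\qquad\be\Psi(y,z)=u(y)\;.
\]
In any \'etale chart, they have the form $(y,z)\mapsto(u(y),\gamma(z))$, where $\gamma$ is an arbitrary continuous germ with a prescribed value at $z_0$. So they form a locally constant sheaf on $M$. Since $M$ is simply connected, the germ of $(\be,p)^{-1}(u(y),z)$ at $(x,z_0)$ extends to a global section. By compactness, this section is represented by a map $\Psi$ on $\Omega\times Z'$, for some neighborhood $Z'$ of $z_0$. We can assume that $x\in\Int\Omega$.

The $C^\infty$ foliated map $\Phi=\pi\Psi:\Omega\times Z'\to\UU$ satisfies $\Phi(\cdot,z_0)=\iota$. Near $(x,z_0)$ it preserves the transverse coordinate, so it is a local diffeomorphism there. Hence $\sigma_i=\Phi(y_i,z_i)$ with $(y_i,z_i)\to(x,z_0)$. Let $\phi_i$ be the composite of $\Phi(\cdot,z_i)$ with a diffeomorphism of $\Omega$ that sends $x$ to $y_i$ and tends to the identity.
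\end{proof}

\begin{lem}\label{l: lpc}
$\UU$ is locally path connected.
\end{lem}

\begin{proof}
We use the following \emph{cutting paths}. Let $(N,v,y)$ be a triple, $O\subset N$ a connected open set, and $C\subset O$ a compact set containing $y$. Choose a family of smooth functions $\chi_k\ge0$, locally finite in $O$ and with compact supports in $O\sm C$, such that $g_\infty=(1+\sum_k\chi_k)g$ is complete on $O$. The metrics
\[
g_t=\Big(1+\sum_{k\le t}\min\{1,t-k\}\,\chi_k\Big)g\qquad(0\le t<\infty)
\]
are complete on $N$. By Lemma~\ref{l: convergence}(i), they define a path $[0,\infty]\to\UU$ from the development of $(N,g,v,y)$ to that of $(O,g_\infty,v,y)$. The metric does not change near $C$.

Fix $\sigma\in\UU$ and a neighborhood $\mathcal N$ of it. Let $\iota:(M,x)\to(L,\sigma)$ be the universal covering of its leaf. By Lemma~\ref{l: convergence}(i), there are a compact domain $\Omega_0\ni x$, $m\in\N$ and $\epsilon>0$ with the following property. If a triple $(N,v,y)$ admits a pointed $C^\infty$ map $\phi:\Omega_0\to N$ such that $(\phi^*g_N,v\phi)$ is $\epsilon$-close to $(g,u)$ in $C^m$, then its development lies in $\mathcal N$. Call such a triple \emph{good}. Given $\sigma_i\to\sigma$, it is enough to join $\sigma_i$ to $\sigma$ through developments of good triples for all large $i$.

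Take compact domains with $\Omega_0\subset\Int\Omega_1$ and $\Omega_1\subset\Int\Omega_2$, such that $\pi_1(\Omega_1)\to\pi_1(\Int\Omega_2)$ is trivial. Let $\phi_i:\Omega_2\to M_i$ be given by Lemma~\ref{l: convergence}(ii), and let $O_i=\phi_i(\Int\Omega_2)$. Then $\phi_i|_{\Omega_1}$ lifts to a map $\tilde\phi_i$ into the universal covering $\widetilde O_i$.

\begin{claim}\label{cl: injective}
$\tilde\phi_i:\Omega_1\to\widetilde O_i$ is injective for large $i$.
\end{claim}

The compact set $\iota(\Omega_2)$ inherits the same topology from $L$ and from $\UU$. Since the manifold $L$ is an ANR, the inclusion $\iota(\Omega_2)\to L$ extends to a continuous map $r$ from a neighborhood in $\UU$ to $L$. For large $i$, this neighborhood contains $O_i$, and $r\phi_i\to\iota$ uniformly. So $r|_{O_i}$ has a lift $\tilde r_i:\widetilde O_i\to M$ such that $\tilde r_i\tilde\phi_i$ converges uniformly to the inclusion of $\Omega_1$. Suppose that $\tilde\phi_i(y_i)=\tilde\phi_i(y'_i)$ with $y_i\ne y'_i$ along a subsequence. Then $d(y_i,y'_i)\to0$ and $u\phi_i(y_i)=u\phi_i(y'_i)$. This is impossible because $u\phi_i$ converges in $C^1$ to an immersion. Claim~\ref{cl: injective} follows.

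Now cut $M_i$ down to $O_i$, with $C=\phi_i(\Omega_0)$. Pass to $\widetilde O_i$, which does not change the development. Cut again, down to $\tilde\phi_i(\Int\Omega_1)$, with $C=\tilde\phi_i(\Omega_0)$. By Claim~\ref{cl: injective}, we have reached a triple $(\Int\Omega_1,g',u\phi_i,x)$ with $g'=\phi_i^*g_i$ on $\Omega_0$. Likewise, cut $M$ down to a triple $(\Int\Omega_1,g'',u,x)$ with $g''=g$ on $\Omega_0$. Join these two triples by linear interpolation. The interpolated metrics are complete, and the interpolated maps are immersions for large $i$. All triples along the way are good.
\end{proof}

\begin{prop}\label{p: U ANR}
$\UU$ is an ANR.
\end{prop}

\begin{proof}
Let $W$ be a tube of $\UU$, with an \'etale atlas whose transversals are open subsets of transversals of $\UU$. They are locally path connected by Lemma~\ref{l: lpc}. Let $\widehat W\subset\KK(W)$ consist of the compact sets on which $\be$ is constant and that lie in the domain of some chart of this atlas. Then $\be$ induces a map on $\widehat W$. Each chart $U\to B\times Z$ induces a homeomorphism of the open set $\{C\in\widehat W\mid C\subset U\}$ onto $B\times\KK(Z)$.

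Suppose that a compact set, written $\{b\}\times C$ in the coordinates of $U$, also lies in the domain $U'$ of another chart. It has a neighborhood $B'\times Z'$ in $U\cap U'$, where $B'$ is a ball. Since $B'$ is connected, the change of coordinates has the form $(b,z)\mapsto(b,\gamma(z))$ on the whole of $B'\times Z'$. The induced change of coordinates on $B'\times\KK(Z')$ is $(b,C)\mapsto(b,\gamma(C))$. So $\widehat W$ is an \'etale foliated space. The singletons form a closed saturated subspace, which is a copy of $W$.

Let $Y\supset\UU$ be given by Lemma~\ref{l: thickening}. Locally, $Y$ is the product of an $n$-ball and an open subset of some $\KK(Z)$. So $Y$ is an ANR by (T2). By Lemmas~\ref{l: Tietze} and~\ref{l: complete}, the metric of $\UU$ extends to a metric on $Y$ with complete leaves. By Propositions~\ref{p: U} and~\ref{p: universal}, $\iota_{Y,\be}:Y\to\UU$ is a retraction.
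\end{proof}

\begin{proof}[Proof of Theorem~\ref{t: U}\eqref{i: Gr}]
Adding constants to the immersions gives a homeomorphism $u^{-1}(0)\times H\to\UU$. The first factor is a retract of $\UU$, hence a Polish ANR. By (T4), $\UU$ is a Hilbert manifold. So are its transversals, by Lemma~\ref{l: transversal}.

The Gauss map $P:\UU\to\Gr_n(H)$ pulls the tautological bundle back to the bundle tangent to the leaves. It has a continuous section $\zeta$, which sends a plane $\Pi$ to the development of the inclusion $\Pi\to H$ at $0$, with the induced metric. Deform each triple by
\[
\big(M,\ t^{-2}g,\ t\,u(x)+t^{-1}(u-u(x)),\ x\big)\qquad(0<t\le1)\;,
\]
ending with $(T_xM,g_x,du_x,0)$ at $t=0$. This is compatible with coverings, so it defines a map $[0,1]\times\UU\to\UU$. It is continuous for $t>0$ by Lemma~\ref{l: convergence}. If $t_i\to0$ and $\sigma_i\to\sigma$, apply Lemma~\ref{l: convergence}(i) to the maps $v\mapsto\Theta(u_J(\sigma_i)+t_iv,\sigma_i)$, given by a chart of Section~\ref{s: U}; when $t_i=0$, use the coordinate identification of $\R^n$ with the tangent space instead. This gives continuity at $t=0$.

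Finally, interpolate linearly between $g_x$ and the scalar product induced by $du_x$. Altogether, we get a homotopy from the identity to $\zeta P$. So $P$ is a homotopy equivalence, and it is homotopic to a homeomorphism by (T5).
\end{proof}

\begin{rem}\label{r: compact}
No compact foliated space of dimension $n\ge1$ contains a saturated diffeomorphic copy of every compact one. Indeed, on a compact space, the determinant of the tangent bundle is induced from some $\R P^N$, so its first Stiefel--Whitney class satisfies $w_1^{N+1}=0$. On the other hand, take the circle bundle $(S^k\times S^1)/\big((p,z)\sim(-p,\bar z)\big)$ over $\R P^k$, and multiply its fibers by an $(n-1)$-torus. The foliation by the fibers has $w_1^k\ne0$, as one sees along the section $z=1$.
\end{rem}

\end{document}
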